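\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}

\title{Sharp Minimax Analysis of Metric Graph Reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the minimax risk of recovering the topology of a metric graph in $\R^D$ from $n$ random points. For noiseless samples with density at least $a$ on a graph of global reach at least $\xi$, the risk has exact order $n(1-a\xi)^n$, whatever the bounds on angles and curvature. This closes the gap in the smallest angle left open by \citet{lrw}. For samples from a tube of radius $\sigma$ around a graph of length at most $L$, the sample complexity is of order $(L/\xi)\log(L/\xi)$. This holds up to a noise level that approaches $\xi/2$ for small angles. In the plane, no level above $\xi/2$ can be tolerated in general.
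\end{abstract}

\section{Introduction}

Road maps, neurons and fault systems are often observed only through points scattered along them. A basic task is to recover from these points how the network is connected: which junctions and endpoints it has, and which curves join them. The usual model for such a network is a metric graph embedded in $\R^D$.

\citet{lrw} began the minimax study of this task. They describe a graph by its shortest edge $b$, its smallest angle $\alpha$, the reach $\tau$ of its edges, and a global reach $\xi$ that separates parts lying far apart along the graph. Let $R_n$ be the minimax probability of returning the wrong topology, and let $L$ bound the total length. For noiseless samples with density at least $a$ per unit length, their upper bound on $R_n$ is $(8L/\delta)e^{-a\delta n/4}$, where $\delta\le\alpha\xi/4$. Their lower bound has exponent $2an\min\{b,2\sin(\alpha/2),\xi,2\pi\tau\}$. They pose the gap in $\alpha$ as an open problem. Their upper bound under tubular noise has the same loss, and requires a noise level $\sigma=O(\alpha\xi)$.

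In this paper we show that the rate is governed by the global reach alone. In the noiseless case we prove that
\begin{equation}\label{eq:main}
1-3ab\;\le\;\liminf_{n\to\infty}\frac{R_n}{n(1-a\xi)^{n-1}}\;\le\;\limsup_{n\to\infty}\frac{R_n}{n(1-a\xi)^{n-1}}\;\le\;1 .
\end{equation}
Here we assume $ab\le1/4$, which says that the model has room for four edges. Thus both the exponent and the polynomial factor are exact. Up to a constant factor in the risk, recovering an arbitrary graph is no harder than deciding whether a straight segment has a gap of length $\xi$.

We also give bounds valid for every $n$, with constants free of $b,\alpha,\tau,\xi$. They show that the sample size needed for risk $\zeta\le1/10$ is of order $(L/\xi)\log(L/(\xi\zeta))$. This remains true under tubular noise as long as $\sigma$ is at most a fixed fraction of
\begin{equation}\label{eq:rstar}
r_*=\Big(\frac2\xi+\frac{10}\tau\Big)^{-1}\;\ge\;\frac{\xi}{2+10\alpha}.
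\end{equation}
In the plane, the constant $2$ cannot be lowered.

The upper bound in \eqref{eq:main} must cope with unsampled stretches of length almost $\xi$, which can hide a junction. We handle them by splicing paths of two candidate graphs at points where the graphs are tangent. If the topologies differed, some spliced curve would close up faster than its curvature and angles allow.

\medskip
{\em Outline.} Section~\ref{sec:background} states the assumptions. Section~\ref{sec:performance} proves that two graphs fitting the same sample are isomorphic. Section~\ref{sec:minimax} derives the lower and upper bounds on the risk, and Section~\ref{sec:discussion} lists what remains open.

\medskip
{\em Related Work.} The upper bounds of \citet{lrw} analyze the algorithm of \citet{aanjaneya}. Later work treats graphs with straight edges \citep{bokor} and the recovery of homotopy type \citep{fasy,komendarczyk}. \citet{aamari} estimate unions of immersed manifolds in Hausdorff distance, in a model where the topology cannot be estimated. \citet{zhao} assume a chord bound $\|x-y\|\ge\lambda\min\{d_G(x,y),\ell\}$ and recover the homeomorphism type from a point cloud whose Hausdorff error is a sufficiently small fraction of $\lambda\ell$. Their result is of the same kind as the small-noise case of Proposition~\ref{prop:tube}, but it does not give the exponent in \eqref{eq:main} or noise levels near $\xi/2$. Our lower bounds adapt the mixture argument of \citet{balakrishnan} for homology inference, and the covering argument in Theorem~\ref{th:uppertube} follows \citet{nsw}. Tangents were used to help reconstruct disjoint smooth curves by \citet{greengard}.

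\section{Background and Assumptions}\label{sec:background}

Fix $D\ge2$, $b,\tau,\xi,L>0$ and $\alpha\in(0,\pi]$, and put
\[
\kappa=1/\tau,\qquad m=\min(b,\alpha\tau).
\]
A curve is \emph{regular} if its unit tangent is $\kappa$-Lipschitz in arclength. Every smooth curve of reach at least $\tau$ is regular. The angle between two curves with a common end is the angle between the tangents pointing away from that end. So angle $\pi$ means no corner, and angle $0$ is a \emph{cusp}. The \emph{chord} of a curve is the distance between its ends, and $|A|$ is the length of $A$.

\begin{definition}
A metric graph $G\subset\R^D$ is a finite union of simple arcs and loops, called edges, that meet only at their endpoints, called vertices. A component may also be a closed curve without a vertex. We write $d_G$ for the path distance, which is infinite between components.
\end{definition}

The edge ends at a vertex are its \emph{arms}. A vertex is a \emph{leaf} if it has one arm and a \emph{branch vertex} if it has at least three. Paths in a graph are simple. Let $\cG$ be the class of graphs satisfying the following conditions.
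\begin{itemize}
\item[\bf A1] $|G|\le L$, and no vertex has degree $2$.
\item[\bf A2] Every edge is regular and has length at least $b$.
\item[\bf A3] Any two arms at a vertex form an angle of at least $\alpha$.
\item[\bf A4] If $d_G(x,y)\ge m$, then $\|x-y\|\ge\xi$.
\end{itemize}
We assume throughout that $L\ge4b$ and $\xi<m$. The class is empty for $\xi>m$, and for $\xi=m$ it contains only disjoint straight segments. We write $G\simeq G'$ if the graphs are homeomorphic. By A1, this means that they are isomorphic as pseudographs.

These are the assumptions of \citet{lrw}, with the length bound made explicit. In that paper $b,\alpha,\tau$ denote both the bounds defining the class and the values attained by a given graph. In A4 we use the bounds. Computing $m$ from each graph's own values, with angle $\pi$ if there is no branch vertex, gives a class $\cG^*\supset\cG$. We show below that $\cG^*=\cG$ when $\xi\le\alpha m/5$, and that for every $\xi<m$ the two classes have the same noiseless sample complexity up to absolute constants.

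Let $G_\sigma=\{z:d(z,G)\le\sigma\}$. We observe $\Y=\{Y_1,\dots,Y_n\}$, drawn independently from a distribution $P$ in one of two models.

\smallskip
\emph{Noiseless.} $P$ is supported on some $G\in\cG$ and has density at least $a$ with respect to length. This forces $|G|\le1/a$, so in this model we set $L=1/a$ and $\sigma=0$.

\smallskip
\emph{Tubular Noise.} $P$ is uniform on $G_\sigma$ for some $G\in\cG$, with $\sigma>0$ known.

\smallskip
In either model the minimax risk is
\[
R_n=\inf_{\hat G}\sup_P P^n\big(\hat G\not\simeq G\big).
\]

\section{Performance Analysis for Graphs that Fit the Sample}\label{sec:performance}

Our estimators return any graph of $\cG$ that the sample fills well enough. This section shows that all such graphs are isomorphic.

\subsection{The worst case: two circular arcs}

The first lemma is a variant of Schur's classical comparison theorem. Its extremal curve is the pair of circular arcs considered by \citet{lrw}.

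\begin{lemma}\label{lem:chord}
Let a curve of length $\ell>0$ consist of at most two regular pieces, meeting at an angle of at least $\theta\in(0,\pi]$.
\begin{itemize}
\item[(a)] If $\kappa\ell\le2\theta$, its chord is at least
\[
\Lambda_\theta(\ell)=\frac2\kappa\Big(\cos\frac{\theta-\kappa\ell}2-\cos\frac\theta2\Big)=\frac4\kappa\,\sin\frac{\kappa\ell}4\,\sin\frac{2\theta-\kappa\ell}4 .
\]
\item[(b)] If $\kappa\ell\le\theta$, removing equal lengths from both ends does not increase the chord.
\end{itemize}
\end{lemma}

\begin{proof}
Parametrize the unit tangent by $\kappa$ times arclength. At the junction insert an interval $J$ of length $\pi-\theta$, over which the tangent turns along a great circle. This gives a map $T:[0,2h]\to S^{D-1}$ with $2h=\kappa\ell+\pi-\theta$, which is $1$-Lipschitz for the angular distance. The chord vector is $\kappa^{-1}\int_{[0,2h]\setminus J}T$.

In (a) we have $h\le\pi$, so $T(s)\cdot T(h)\ge\cos(s-h)$. The integral of $\cos(s-h)$ equals $2\sin h$ over $[0,2h]$ and is at most $2\cos(\theta/2)$ over $J$. This gives the bound.

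In (b) we have $2h\le\pi$, so $(T(0)+T(2h))\cdot T(s)\ge\cos s+\cos(2h-s)\ge0$. Hence the squared chord has nonpositive derivative under trimming. The trimmed curves satisfy the same hypothesis.
\end{proof}

Opening a closed, piecewise regular curve at its sharpest corner gives two consequences. The curve need not be simple.
\begin{itemize}
\item[\bf C1] A closed curve with at most two corners, at most one of which has angle less than $\alpha$, has length at least $2m$.
\item[\bf C2] A closed curve with at most one corner has length at least $2\pi\tau$.
\end{itemize}
By C1 and A2, every cycle of $G\in\cG$ has length at least $2m$. So paths of length at most $m$ are shortest paths. A path of length less than $m$ contains at most one vertex. By Lemma~\ref{lem:chord}, a regular curve of length $\ell\le m$ has chord at least $2\tau\sin(\kappa\ell/2)\ge2\ell/\pi$.

Now let $x,y\in G$ with $0<\ell=d_G(x,y)\le m$. Take $\theta=\kappa m$ in Lemma~\ref{lem:chord}, and use $\sin s\ge0.9s$ on $[0,\pi/4]$ and $\sin s\ge 2s/\pi$ on $[0,\pi/2]$. This gives
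\begin{equation}\label{eq:lens}
\|x-y\|\ge\kappa\ell(2m-\ell)/7 .
\end{equation}
Suppose the path passes through a vertex, so that $x=c_1(s)$ and $y=c_2(t)$ for two arms parametrized by arclength, with $s+t=\ell$. Put $f(r)=c_1(rs/\ell)-c_2(rt/\ell)$ for $0\le r\le m$. Since $f(r)/r=\int_0^1f'(rq)\,dq$,
\begin{equation}\label{eq:lip}
r\mapsto f(r)/r\quad\text{is $\kappa/2$-Lipschitz.}
\end{equation}
By A4 we have $\|f(m)\|\ge\xi$, and therefore
\begin{equation}\label{eq:extend}
\frac\xi m\le\frac{\|x-y\|}\ell+\frac{\kappa(m-\ell)}2 .
\end{equation}
By \eqref{eq:lens}, the right side is at most $5\|x-y\|/\ell$. Together with the bound for regular curves and A4, this shows that
\begin{equation}\label{eq:chordarc}
\|x-y\|\ge\xi\min\Big\{1,\frac{d_G(x,y)}{5m}\Big\}\qquad\text{for all }x,y\in G .
\end{equation}

Finally, let $G\in\cG^*$ have its own value $m'\ge m$, and take a path of length between $m$ and $m'$. Trim it to length $m$ by Lemma~\ref{lem:chord}(b), and apply Lemma~\ref{lem:chord}(a) with the curvature bound $\alpha/m$. Its chord is at least $(4m/\alpha)\sin^2(\alpha/4)\ge\alpha m/5$. Thus $\cG^*=\cG$ when $\xi\le\alpha m/5$.

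The next lemma will limit how far a vertex can move without being noticed.

\begin{lemma}\label{lem:cusp}
Let two regular curves of lengths $s,t>0$ leave a point in the same direction. Suppose their other ends are joined by a regular curve of length $B>0$, the \emph{base}, which meets each at an angle of at least $\alpha$. If $s+t+B<2m$, then $B<2\min(s,t)$ and $B<m$.
\end{lemma}

\begin{proof}
Let $t\le s$. Let $v$ be the end of the shorter curve, and $\bar v$ the point at arclength $t$ on the longer one. The route from $\bar v$ to $v$ through the base has length $\ell=s-t+B<2m-2t$.

Suppose $\ell\ge2t$. Then $\kappa t<\alpha/2$ and $|\alpha-\kappa\ell|\le\alpha-2\kappa t$. By Lemma~\ref{lem:chord},
\[
\|v-\bar v\|\ge\Lambda_\alpha(\ell)\ge\int_0^t2\sin(\alpha/2-\kappa t+\kappa r)\,dr>\int_0^t2\sin(\kappa r)\,dr .
\]
But at arclength $r\le t$ the two tangents differ in angle by at most $2\kappa r$, so the last integral is at least $\|v-\bar v\|$. Hence $B\le\ell<2t$, and $2B<s+t+B<2m$.
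\end{proof}

\subsection{Analysis of noiseless samples}

A \emph{contact point} of $G$ and $G'$ is a common point which is a vertex of neither graph and at which the tangent lines agree. Let $K$ be a finite set of contact points. The components of $G\setminus K$ are the \emph{cells} of $G$. A \emph{dart} is a point of $K$ together with one of its two unit tangents, and it belongs to the cell into which it points. Every dart thus belongs to one cell of $G$ and one cell of $G'$.

A cell of length less than $m$ contains at most one vertex, and its darts sit at distinct points. It is a \emph{leaf cell} (one dart), a \emph{plain cell} (two darts and no vertex) or a \emph{branch cell} (three or more darts).

\begin{proposition}\label{prop:contact}
Let $G,G'\in\cG$, let $K$ be a finite set of contact points, and let $\eta>0$. Suppose that the following hold, and also hold with $G$ and $G'$ exchanged.
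\begin{itemize}
\item[(i)] Every cell of $G$ has length at most $m-\eta$. The cells that contain a vertex have total length less than $m$.
\item[(ii)] Any two boundary points of a cell $S$ of $G$ are joined in $G'$ by a path of length less than $m+\min(\eta,|S|)$ that contains at most one vertex.
\end{itemize}
Then $G\simeq G'$.
\end{proposition}

\begin{proof}
Call a path as in (ii) \emph{admissible} for the two darts of $S$ at its ends. It is \emph{direct} at a dart if it leaves in the direction of that dart, and \emph{reversed} otherwise. A subpath between two boundary points of $S$ is again admissible.

An admissible path and the corresponding path through $S$ form a closed curve of length less than $2m$. This curve has a cusp at each direct end and no corner at a reversed end. Its other corners are at vertices. So C1 gives the following rule.
\begin{itemize}
\item[\bf R] No admissible path is reversed at both ends. If it is reversed at one end, then both the path and $S$ contain a vertex.
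\end{itemize}
Everything we prove also holds with $G$ and $G'$ exchanged.

\smallskip
\emph{Step 1: the two darts of a plain cell $S$ of $G$ belong to the same cell of $G'$.}
Let $x,z$ be the ends of $S$, and let $\omega'$ be an admissible path. By R it is direct at both ends, so it suffices to show that its interior misses $K$.

Otherwise $K$ cuts $\omega'$ into several pieces, and the first or the last has no vertex. Say the first piece is a plain cell $S'$ from $x$ to $y$. An admissible path $\omega\subset G$ for $S'$ is direct at both ends, so it traverses $S$ and then continues from $z$ to $y$. Follow $\omega$ from $z$ to $y$, and then $\omega'$ from $y$ to $z$. This closed curve has no corner at $y$ or $z$, and it passes through at most two vertices. By (ii), its length is $|\omega|-|S|+|\omega'|-|S'|<2m$. This contradicts C1.

\smallskip
\emph{Step 2: branch cells.}
Let $S$ be a branch cell of $G$ with vertex $v$. Call two darts \emph{twins} if they form a plain cell of $G'$. By Step 1, the twin of a dart of $S$ is in $S$. We claim that there is a branch cell $S'$ of $G'$, with vertex $v'$, for which one of the following holds.
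\begin{itemize}
\item[(A)] All darts of $S$ belong to $S'$.
\item[(B)] All darts of $S$ belong to $S'$, except for a dart $d_*$ and its twin. There is a path $\omega_*\subset G'$ of length less than $m$, with no interior vertex, that starts at $v'$ and arrives at the point of $d_*$ in the direction $d_*$. Continued through $S$ to $v$, it still has length less than $m$. The dart of $S'$ on $\omega_*$ does not belong to $S$.
\end{itemize}

For a dart $d$ whose cell in $G'$ has a vertex, let $\lambda(d)$ be the length within that cell from $d$ to the vertex. By (i), these lengths sum to less than $m$.

Consider an admissible path from $d$ to $d'$ that is reversed at $d$. By R it is direct at $d'$ and passes through a branch vertex $w$. The dart $d'$ belongs to the cell of $w$, since otherwise the subpath ending at the twin of $d'$ would be reversed at both ends. Now apply Lemma~\ref{lem:cusp}, with the cusp at $d'$. The base runs from $w$ to $d$ and on through $S$ to $v$, and its length is less than $\min(m,2\lambda(d'))$. If $d$ has no twin, the route from $w$ to $d$ and on to the vertex of its cell in $G'$ is a whole edge. In that case
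\begin{equation}\label{eq:shift}
m<\lambda(d)+2\lambda(d').
\end{equation}

Choose a shortest admissible path for each pair of darts of $S$, and draw an arrow $d\to d'$ if it is reversed at $d$. There is no directed cycle. Indeed, by R such a cycle would have $k\ge3$ darts. Each is the head of an arrow and so has no twin. Summing \eqref{eq:shift} would give $km<3\sum\lambda(d)<3m$.

Next we find a dart $d_0$ of $S$ that has no outgoing arrow and belongs to a branch cell $S'$ of $G'$. If there is an arrow, follow arrows until they stop. If there is none, then $S$ has no twins: the chosen paths from two twins to a third dart would each pass through the other twin, so each would be longer than the other. Any dart will then do, because a direct path cannot start in a leaf cell. Let $v'$ be the vertex of $S'$.

Call a dart $d$ of $S$ \emph{outward} if some admissible path from $d$ to $d_0$ is reversed at $d$. Such a path passes through $v'$. There is at most one outward dart. If two were reached along the same arm of $v'$, the piece between them would violate R. If they were reached along different arms, their bases would form a closed curve of length less than $2m$ with corners only at $v$ and $v'$, against C1.

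For every dart of $S$ other than $d_0$, the chosen path to $d_0$ passes through $v'$. So each dart of $S$ is outward, or belongs to $S'$, or is the twin of an outward dart. If there is no outward dart, (A) holds.

Otherwise let $d_*$ be the outward dart, and let $\omega_*$ be the part of its path between $v'$ and $d_*$. The dart of $S'$ at the first point of $K$ on $\omega_*$ is not in $S$. It either sits at the same point as $d_*$, or is joined to $d_*$ by a subpath reversed at both ends.

It remains to show that $d_*$ has a twin. If it has none, at least two other darts of $S$ belong to $S'$. Let $d_1$ be one with the smallest $\lambda$. The path from $d_*$ through $v'$ to $d_1$ is no longer than the one to $d_0$, so it is admissible. Then \eqref{eq:shift} gives $m<\lambda(d_*)+2\lambda(d_1)$. The right side is at most the sum of $\lambda$ over three distinct darts, which is less than $m$. This contradiction proves (B).

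\smallskip
\emph{Step 3: matching the cells.}
By Step 2, each branch cell of either graph shares darts with exactly one branch cell of the other. Suppose that two matched cells $S,S'$ have different darts. By symmetry we may assume that (B) holds for $S$. Let $Q'$ be the plain cell of $G'$ containing $d_*$, and let $y_1,\dots,y_k$ be the points of $K$ along $\omega_*$, starting from $v'$.

The dart of $S'$ at $y_1$ is not in $S$. So (B) holds for $S'$ too, and this dart belongs to the exceptional plain cell $Q$ of $G$. Let $y_0$ be the other end of $Q$. By (B) for $S'$, there is a path $\omega\subset G$ of length less than $m$, with no interior vertex, that starts at $v$ and arrives at $y_0$ or $y_1$ pointing into $Q$.

Suppose it arrives at $y_0$. Continue through $Q$, along $\omega_*$ and through $S$ to $v$. This closed curve has at most one corner and length less than $3m$. But a branch vertex has two arms at an angle of at most $2\pi/3$, so $3m\le3\alpha\tau\le2\pi\tau$. This contradicts C2.

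So $\omega$, traversed backwards, leaves $y_1$ in the direction of $\omega_*$. Suppose it leaves $y_i$ in that direction, with $i<k$. The cell of $G$ that it enters is plain or equal to $S$. By Step 1 this cell contains the twins between $y_i$ and $y_{i+1}$. It is not $S$, because the only twins in $S$ are those of $Q'$. By induction, $y_1,\dots,y_k$ are linked by cells that are plain in both graphs.

Delete $y_1,\dots,y_k$ from $K$. In $G$ this merges $S$ and $Q$ with the linking cells. In $G'$ it merges $S'$ and $Q'$ with the linking cells. The two merged cells are stars, and they have the same darts. Deletions for different pairs $(S,S')$ involve disjoint cells, since $Q$ determines $S'$, $Q'$ determines $S$, and the linking cells form a maximal run of common plain cells between $S$ and $Q$.

After all these deletions, matched branch cells have the same darts. By Step 1 the remaining plain cells match, and then so do the leaf cells. Each graph is homeomorphic to the pseudograph whose nodes are its cells and whose edges are the remaining points of $K$. Hence $G\simeq G'$.
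\end{proof}

A sample carries no tangents. They appear in the limit of ever denser samples.

\begin{definition}
A finite set $\Y\subset G$ is an \emph{$\varepsilon$-sample} of $G$ if the following hold.
\begin{itemize}
\item[\bf S1] Every point of $G$ is at $d_G$-distance less than $\xi/2$ from $\Y$ or from a leaf.
\item[\bf S2] The set of points at $d_G$-distance more than $\varepsilon$ from $\Y$ has length at most $\xi+\varepsilon$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:sample}
There is $\varepsilon_0>0$, depending on $b,\alpha,\tau,\xi,L,D$, such that any two graphs of $\cG$ with a common $\varepsilon_0$-sample are isomorphic.
\end{proposition}

\begin{proof}
Suppose that $G_j\not\simeq G_j'$ have a common $\varepsilon_j$-sample $\Y_j$, where $\varepsilon_j\to0$.

\smallskip
\emph{Step 1: passing to the limit.}
Each graph has at most $L/b$ edges. By translating the components of $G_j\cup G_j'$ separately, keeping them at least $\xi$ apart, we may assume that all the graphs lie in a fixed ball. Pass to a subsequence along which both pseudographs are constant and the edges, parametrized at constant speed, converge in $C^1$.

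By \eqref{eq:chordarc}, the limits $G,G'$ are embedded copies of these pseudographs, so $G\not\simeq G'$. They satisfy A1--A3. They also satisfy A4, including the case $d_G=m$, because a path of length $m$ is a limit of paths of length exactly $m$. Points approaching $G\setminus G'$ are eventually farther than $\varepsilon_j$ from $\Y_j\subset G'_j$. So S2 and Fatou's lemma give
\begin{equation}\label{eq:defect}
|G\setminus G'|\le\xi,\qquad|G'\setminus G|\le\xi .
\end{equation}

Every non-isolated point of $G\cap G'$ that is not a vertex is a contact point, so all but countably many common points are contact points. Choose finite sets $K_k$ of contact points that are $1/k$-dense, in arclength, among the contact points of each edge of either graph. Within a cell, contact points lie within $1/k$ of its boundary. By \eqref{eq:defect}, every cell has length at most $\xi+O(1/k)$, and so does the union of the cells containing a vertex. Thus condition (i) of Proposition~\ref{prop:contact} holds for large $k$, with $\eta=(m-\xi)/2$.

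Condition (ii) must therefore fail for all large $k$. Along a subsequence it fails, say, for boundary points $x_k,z_k$ of a cell $S_k$ of $G$. By A4 for $G'$ we have $\|x_k-z_k\|\ge\xi$, while $|S_k|\le\xi+O(1/k)$. Along a further subsequence, the paths through $S_k$ converge to a straight segment $[x,z]\subset G$ of length $\xi$. Its interior $\beta$ contains no contact point, so $|\beta\setminus G'|=\xi$. As $G\setminus G'$ is open in $G$, \eqref{eq:defect} gives
\begin{equation}\label{eq:onegap}
G\setminus\beta\subset G' .
\end{equation}
Neither $x$ nor $z$ is a leaf of $G$, since both are limits of contact points.

\smallskip
\emph{Step 2: $d_{G'}(x,z)\le m$.}
First suppose that $\beta\cap G'=\emptyset$. Then $\beta$ contains no vertex of $G$, since a third arm would lie in $G'$ by \eqref{eq:onegap}. Let $p_j\in G_j$ tend to the midpoint of $\beta$. Let $l_j$ and $l'_j$ be the lengths of the shortest paths from $p_j$ to a sample point or a leaf, one in each direction. Both are at least $\xi/2-o(1)$.

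If $l_j+l'_j\ge\xi$, a small shift of $p_j$ makes both at least $\xi/2$, against S1. So $l_j+l'_j<\xi$, and the ends of the two paths tend to $x$ and $z$. For large $j$ these ends are not leaves. They are therefore points of $G'_j$ at distance less than $\xi$. Apply A4 to $G'_j$ and pass to the limit.

Now suppose that there is $y\in\beta\cap G'$, and that $d_{G'}(x,z)>m$. By A4, every direction $\mathbf t$ in which $G'$ leaves $x$ satisfies $\mathbf t\cdot(z-x)\le0$. Also by A4, there is a path in $G'$ from $x$ to $y$ of length $\ell<m$. If it were regular, its initial direction would satisfy $\mathbf t\cdot(y-x)\ge\tau\sin(\kappa\ell)>0$. So it has an interior vertex, and $x$ is not a vertex of $G'$. Hence $G'$ is perpendicular to $\beta$ at $x$, and \eqref{eq:onegap} forces $x$ to be a vertex of $G$. The same holds for $z$. This is impossible, since $\xi<m$.

\smallskip
\emph{Step 3: conclusion.}
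By Step 2, a shortest path in $G'$ from $x_k$ to $z_k$ has length at most $m+o(1)$, while $|S_k|\ge\xi$. Since (ii) fails, this path contains two vertices. In the limit, $x$ and $z$ are the ends of an edge $e'$ of $G'$ of length $m$. By \eqref{eq:defect}, $e'$ contains a contact point.

From this point follow $G$ in both directions until it first meets $[x,z]$ or a vertex of $G$. By \eqref{eq:onegap}, the resulting arc $J$ lies in $e'$. If both its ends were on $[x,z]$, then $G$ would have a cycle of length at most $m+\xi<2m$. So one end is a vertex of $G$ in the interior of $e'$. Then $|J|<m$, and the other end is a point of $[x,z]$ that is not a vertex of $G$. It must be $x$ or $z$, and $J$ continues $\beta$ there without a corner. Now $e'\cup\beta$ is a closed curve of length less than $2m$ with at most one corner, against C1.
\end{proof}

\subsection{Analysis of samples from a tube}

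Fix $\gamma\in(0,1)$ and recall $r_*$ from \eqref{eq:rstar}. Since $\kappa\xi\le\pi$, we have $\xi/34\le r_*<\min(\xi/2,\tau/10)$. Put
\[
r=(1-\gamma/4)r_*,\qquad\delta=\gamma/60 .
\]
For an edge $e$, let $I_e$ be the open arc of length $2\delta m$ centered at its midpoint, or anywhere on $e$ if $e$ has no vertex. The next lemma shows that the tube has a clean neck around $I_e$.

\begin{lemma}\label{lem:neck}
Let $G\in\cG$.
\begin{itemize}
\item[(a)] Suppose $p\ne q$ are both nearest points of $G$ to some $z$, at distance $\rho\le r$. Then the shortest path from $p$ to $q$ passes through a vertex, and both parts have length less than $(1/2-\delta)m$.
\item[(b)] If $p\in I_e$ and $w$ is normal to $e$ at $p$ with $\|w\|\le r$, then $p$ is the unique nearest point of $G$ to $p+w$.
\end{itemize}
\end{lemma}

\begin{proof}
Rescale so that $m=1$. Take a regular curve of length $\ell\le1$ from $p$ to $q$, a unit normal $\nu$ at $p$, and $\rho\le\tau/10$. Then
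\begin{equation}\label{eq:ball}
2\rho\,|(q-p)\cdot\nu|\le\rho\kappa\ell^2<\|q-p\|^2 .
\end{equation}
So a ball of radius $\rho$ tangent to the curve at $p$ meets it nowhere else.

(a) Since $2\rho<\xi$, the path has length $\ell<1$. At least one end is not a vertex, and the ball $B(z,\rho)$ is tangent there. By \eqref{eq:ball} the path has an interior vertex $v$, and so the ball is tangent at both ends. Let $s$ and $t$ be the lengths from $v$ to $p$ and $q$, and suppose that $s\ge1/2-\delta$.

Then $\ell\ge0.48$, and \eqref{eq:lens} gives $\kappa\le20\rho$. Put $k=\rho\kappa\le1/10$, so that $\kappa^2\le20k$. By Lemma~\ref{lem:chord}, $\|p-v\|^2\ge s^2(1-\kappa^2/12)\ge s^2(1-2k)$. Expanding $\|z-v\|^2$ around $p$ and around $q$, and using the first inequality in \eqref{eq:ball}, we get
\[
s^2(1-3k)\le\|z-v\|^2-\rho^2\le t^2(1+k).
\]
Thus $t\ge(1-3k)s$, and $1-\ell\le2\delta+3k/2$. By \eqref{eq:extend}, $\xi\ell\le2\rho+10\rho(1-\ell)$. Hence $\xi\le2\rho+6\xi(1-\ell)$, and
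\[
1\le2\rho/\xi+9\rho\kappa+12\delta\le\rho/r_*+\gamma/5<1,
\]
a contradiction.

(b) Inflate a ball tangent to $e$ at $p$ for as long as its interior misses $G$. By \eqref{eq:ball}, up to radius $r_*$ it meets no other point within path distance $1/2-\delta$ of $p$. If it stopped at a radius of at most $r$, it would touch $G$ at a second point, against (a).
\end{proof}

We write $d_H$ for the Hausdorff distance.

\begin{proposition}\label{prop:tube}
There is $\varepsilon>0$, depending only on $\gamma$, with the following property. If $G,G'\in\cG$, $0\le\sigma\le(1-\gamma)r_*$ and $d_H(G_\sigma,G'_\sigma)\le\varepsilon\xi$, then $G\simeq G'$.
\end{proposition}

\begin{proof}
Rescale so that $m=1$, and put $h=\varepsilon\xi$. Implied constants depend only on $\gamma$, and $\varepsilon$ is small. For every $\rho\ge\sigma$ we have $G_\rho\subset G'_{\rho+h}$ and $G'_\rho\subset G_{\rho+h}$.

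Let $N_e$ be the set of points $p+w$ with $p\in I_e$, $w$ normal at $p$, and $\|w\|<r$. By Lemma~\ref{lem:neck}(b), these sets are disjoint and open, and the projection $p+w\mapsto p$ is continuous.

\smallskip
\emph{Step 1: $G'$ follows $e$ inside $N_e$.}
Let $p\in I_e$ and let $\nu$ be a unit normal at $p$. Since $d(p+r\nu,G)=r$, we have $d(p+r\nu,G')\ge r-h$. Hence $\|w\|\le h$ for every point $p+w$ of $G'\cap N_e$, and
\begin{equation}\label{eq:outside}
\|y\|^2\ge2r\,y\cdot\nu-2rh\qquad\text{whenever }p+y\in G' .
\end{equation}
Some point $p+y\in G'$ is within $\sigma+h$ of $p+\sigma\nu$, so that $\|y\|^2\le2\sigma\,y\cdot\nu+2\sigma h+h^2$. With \eqref{eq:outside} this gives $(r-\sigma)\|y\|^2\le4\sigma rh+rh^2$. So every point of $I_e$ is within $O(\sqrt\varepsilon)\xi$ of $G'$.

From a point $p+w\in G'\cap N_e$, move a distance $s=\sqrt\varepsilon\,\xi$ along an edge of $G'$, with initial direction $\mathbf t$. Then \eqref{eq:outside} gives
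\[
(s+h)^2\ge2r\big(s\,\mathbf t\cdot\nu-2h-\kappa s^2/2\big)
\]
for every $\nu$. So the tangent of $G'$ at $p+w$ makes an angle $O(\sqrt\varepsilon)$ with the tangent line of $e$ at $p$.

\smallskip
\emph{Step 2: some normal disc of $N_e$ meets $G'$ exactly once.}
Take points spaced at most $\sqrt\varepsilon\,\xi$ apart along the middle half of $I_e$, and nearest points of $G'$ to them. By \eqref{eq:chordarc}, consecutive points of $G'$ are joined by paths of length $O(\sqrt\varepsilon)$. These paths, and the segments leading to them from $I_e$, cannot leave $N_e$: while inside, their normal component is $O(\sqrt\varepsilon)\xi$ and their projection moves by $O(\sqrt\varepsilon)$.

Thus $G'\cap N_e$ contains a path whose ends project at least $\delta/2$ apart in arclength. Its diameter is at most $2\delta+2h$, while every edge has diameter at least $2/\pi$. So it contains at most one vertex. Take a subpath with no interior vertex whose ends project at least $\delta/4$ apart. Let $p_e$ be halfway between the two projections, and let $p'_e$ be a point of the subpath projecting to $p_e$. Then $p'_e$ is at path distance at least $\delta/20$ from every vertex of $G'$.

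Let $\Delta_e\subset N_e$ be the normal disc at $p_e$. A second point of $G'\cap\Delta_e$ would be within $2h$ of $p'_e$. By \eqref{eq:chordarc} it would be joined to $p'_e$ by a regular path of length at most $10\varepsilon$. By Step 1 the chord of that path is nearly parallel to $e$, yet it lies in $\Delta_e$. So $G'\cap\Delta_e=\{p'_e\}$. The crossing is transversal, and the two sides of $p'_e$ project to the two sides of $p_e$.

\smallskip
\emph{Step 3: every cycle of $G'$ meets a disc.}
Call the components of $G\setminus\{p_e\}_e$ \emph{stars}. They are contractible, and there is one for each vertex and one for each component without vertices. By Lemma~\ref{lem:neck}(a), all nearest points in $G$ of a point of $G'\setminus\{p'_e\}_e$ lie in one star. By compactness this star is a locally constant function of the point. So each component of $G'\setminus\{p'_e\}_e$ is assigned to one star.

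Suppose a component assigned to the star $\Sigma$ contains a cycle $\Gamma$, and put $\rho=\sigma+2h$. Choose points $z_i$ along $\Gamma$ at spacing at most $h$, with nearest points $q_i\in\Sigma$. The union of the balls of radius $\rho$ about $q_i$ and $q_{i+1}$ is star-shaped about $z_{i+1}$. It contains the arc $z_iz_{i+1}$ and the segments $z_iq_i$, $z_{i+1}q_{i+1}$ and $q_iq_{i+1}$. So $\Gamma$ is homotopic in $G_\rho$ to the polygon with vertices $q_i$.

Since $\|q_i-q_{i+1}\|\le2\rho<\xi$, the shortest path from $q_i$ to $q_{i+1}$ has length less than $1$. Trim it from both ends. By Lemma~\ref{lem:chord}(b) the chords stay in $G_\rho$, so each side of the polygon is homotopic in $G_\rho$ to this path, with ends fixed. For fine enough spacing all these paths lie in $\Sigma$, by Lemma~\ref{lem:neck}(a) and compactness. Hence $\Gamma$ is contractible in $G_\rho\subset G'_{\sigma+3h}$.

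Now take an edge $e'$ of $\Gamma$ and its neck $N_{e'}$ for the graph $G'$. Identify the ends of $I_{e'}$ to form a circle. Map $N_{e'}$ to this circle by projection, and map everything else to the identified point. As $\sigma+3h<r$, this map is continuous on $G'_{\sigma+3h}$. It has degree $\pm1$ on $\Gamma$, a contradiction.

\smallskip
\emph{Step 4: counting.}
Let $G$ have $V$ stars and $E$ edges. By Step 3, the components of $G'\setminus\{p'_e\}_e$ are trees. By Step 2, every star is assigned at least one of them. So the Euler characteristics satisfy $\chi(G')\ge V-E=\chi(G)$. By symmetry they are equal, and every star is assigned exactly one tree, with the same cut ends as the star.

A tree with one cut end contains a leaf of $G'$, and a tree with three or more contains a branch vertex. So $G'$ has at least as many vertices as $G$, and by symmetry exactly as many. Each tree is therefore a copy of its star, and $G\simeq G'$.
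\end{proof}

For small perturbations, the two graphs need not share the parameters $b,\alpha,\tau$.

\begin{corollary}\label{cor:free}
There is an absolute constant $c_0>0$ with the following property. Let $G$ and $G'$ satisfy A1--A4 with the same $\xi$, but possibly different $b,\alpha,\tau$. If $d_H(G,G')\le c_0\xi$, then $G\simeq G'$.
\end{corollary}

\begin{proof}
Let $\mu=\max\{d_G(x,y):\|x-y\|\le\xi/2\}$, so that $\xi/2\le\mu<m$. Then $G$ satisfies A1--A4 with $b$ and $m$ replaced by $\mu$, and $\xi$ replaced by $\xi/3$. By \eqref{eq:chordarc},
\begin{equation}\label{eq:mu}
\|x-y\|\ge\min\{\xi/3,\ \xi\,d_G(x,y)/(15\mu)\}.
\end{equation}
In particular all angles are at least $\xi/(8\mu)$. Applying \eqref{eq:lens} to a maximizing pair gives $\kappa\le4\xi/\mu^2$. There is also a pair at path distance $\mu/10$ and Euclidean distance at most $\xi/4$. This follows from \eqref{eq:lip} if the maximizing path has an interior vertex, and from $\mu\le\pi\xi/4$ if it does not.

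Define $\mu'$ in the same way for $G'$, and assume $\mu\le\mu'$. Take such a pair $x',y'$ in $G'$. Their nearest points in $G$ are joined by a path of length at most $\mu$. Mark points along it at spacing at most $c_0\xi$, move them to $G'$, and join them using \eqref{eq:mu} for $G'$. This yields a path from $x'$ to $y'$ that stays within $\mu+49c_0\mu'$ of $x'$. It contains a regular piece of length $\mu'/20$, whose chord is at least $\mu'/32$. If $c_0\le10^{-4}$, it follows that $\mu'\le100\mu$.

Both graphs therefore satisfy A1--A4 with the common parameters
\[
(b,\alpha,\tau,\xi)\ \text{ replaced by }\ \Big(\mu,\ \frac{\xi}{800\mu},\ \frac{\mu^2}{4\xi},\ 10^{-7}\xi\Big).
\]
Apply Proposition~\ref{prop:tube} with $\sigma=0$ and $\gamma=1/2$.
\end{proof}

\section{Minimax Analysis}\label{sec:minimax}

\subsection{Lower Bounds}

Let $G_0$ be a straight segment of length $L$. Removing an open interval of length $\xi$, at distance at least $b$ from both ends, leaves a graph of $\cG$ with two components. Let $P_0$ be uniform on $G_0$ or on its tube. Consider a mixture of the corresponding product laws over positions of the gap, and let $Z$ be its density with respect to $P_0^n$. Giving weights $1$ and $w>0$ to the two kinds of error shows that
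\begin{equation}\label{eq:bayes}
(1+w)R_n\ge\E_0\min(1,wZ).
\end{equation}

\begin{theorem}\label{th:lower}
In the noiseless case,
\[
\liminf_{n\to\infty}\frac{R_n}{n(1-a\xi)^{n-1}}\ge1-2ab-a\xi .
\]
\end{theorem}

\begin{proof}
Rescale $G_0$ to $[0,1]$ and put $u=a\xi$. Let the gap be $(t,t+u)$, with $t$ uniform on $I=[ab,1-ab-u]$. Then
\[
Z=\frac{|\{t\in I:(t,t+u)\cap\Y=\emptyset\}|}{|I|\,(1-u)^n}.
\]
Put $h=n^{-2}$ and $w=n^2(1-u)^n$, so that $w\to0$. Let $N$ count the indices $i$ for which $[Y_i,Y_i+h]\subset I$ and $(Y_i,Y_i+u+h)$ contains no sample point. If $N\ge1$, then $wZ\ge1$. We have
\[
\E_0N=n(|I|-h)(1-u-h)^{n-1}\sim|I|\,n(1-u)^{n-1}.
\]
Two such empty intervals are almost surely disjoint, so $\E_0N(N-1)\le n^2(1-2u)^{n-2}=o(\E_0N)$. Hence $P_0^n(N\ge1)\sim\E_0N$, and \eqref{eq:bayes} gives the result.
\end{proof}

The lower bound of \citet{lrw} also involves $b$, $2\sin(\alpha/2)$ and $2\pi\tau$. Each of these is the length of an edge in one of their test graphs, so it exceeds $\xi$ whenever that graph belongs to $\cG$.

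\begin{theorem}\label{th:lowertube}
In both models, for every $n$ and $\sigma$,
\[
R_n\ge\frac16\min\Big\{1,\ \Big\lfloor\frac L{2\xi}\Big\rfloor\Big(1-\frac\xi L\Big)^n\Big\}.
\]
If $D=2$, $\sigma>\xi/2$ and $L$ is large enough, then $R_n\ge1/2$ for every $n$.
\end{theorem}

\begin{proof}
Choose the gap uniformly among $M=\lfloor L/(2\xi)\rfloor$ disjoint intervals in the middle half of $G_0$. The $j$th alternative is $P_0$ conditioned to avoid a set $H_j$, which lies in the slab over the $j$th interval. These sets are disjoint and have a common mass $p\le\xi/L$.

Put $\nu=M(1-p)^n$. Then $Z=\nu^{-1}\#\{j:H_j\cap\Y=\emptyset\}$, so $\E_0Z=1$ and $\E_0Z^2\le1+1/\nu$. By \eqref{eq:bayes} and the Cauchy--Schwarz inequality,
\[
2R_n\ge\E_0\frac Z{1+Z}\ge\frac1{\E_0Z(1+Z)}\ge\frac1{2+1/\nu}\ge\frac13\min(1,\nu).
\]

For the second claim, choose $k$ with $(k+1)\xi/k\le2\sigma$. Take equally spaced concentric circles with radii running from $\rho$ to $\rho+(k+1)\xi$. Use $k+1$ circles for one graph and $k+2$ for the other. Since $\xi<m$, both graphs lie in $\cG$ for large $\rho$ and $L$. Their tubes are the same annulus.
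\end{proof}

\subsection{Upper Bounds}

Each estimator below returns the first topological type, in a fixed order, for which some graph fits the sample. If there is none, its output is arbitrary. The samples fitted by a given type form an analytic set, so the estimators are universally measurable.

\begin{theorem}\label{th:upper}
In the noiseless case there is a constant $C$, depending on $a,b,\alpha,\tau,\xi,D$ but not on $n$, such that
\[
R_n\le n(1-a\xi)^{n-1}+C(1-a\xi)^n .
\]
\end{theorem}

\begin{proof}
Return a graph of $\cG$ of which $\Y$ is an $\varepsilon_0$-sample. By Proposition~\ref{prop:sample}, this is correct whenever S1 and S2 hold for the true graph $G$. Put $u=a\xi\le1/4$, and let $E\le L/b$ be the number of edges.

Cut $G$ into $M\le L/\varepsilon_0+E$ arcs of length at most $\varepsilon_0$. If S2 fails, some union of these arcs of length greater than $\xi$ contains no sample point. This has probability at most $2^M(1-u)^n$.

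If S1 fails, some open $d_G$-ball of radius $\xi/2$ contains no sample point and no leaf. Suppose first that it contains no vertex. It is then an arc of length $\xi$. Orient each edge, giving a base point to those without a vertex. Slide the arc backwards until it starts at a sample point or at the start of the edge. A union bound over these starting points gives probability at most $n(1-u)^{n-1}+E(1-u)^n$.

Suppose instead that the ball contains a branch vertex, at distance $\xi/2-h$ from its center. Then one arm is empty up to length $\xi-h$, and all other arms are empty up to length $h$. Let $k=\lfloor anh\rfloor$. The first arm is empty up to $\xi-(k+1)/(an)$, and at least two others are empty up to $k/(an)$. This is a set of mass at least $u+(k-1)/n$, determined by the first arm and $k$. So this case has probability at most
\[
2E\sum_{k\ge0}\Big(1-u-\frac{k-1}n\Big)_+^n\le2E(1-u)^n\sum_{k\ge0}e^{-(k-1)/(1-u)}\le12E(1-u)^n .
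\]
Adding the three bounds proves the theorem.
\end{proof}

Theorems~\ref{th:lower} and~\ref{th:upper} together give \eqref{eq:main}. The last bound is uniform in the geometric parameters.

\begin{theorem}\label{th:uppertube}
Let $\gamma\in(0,1)$ and suppose that $2\sigma/\xi+10\sigma/\tau\le1-\gamma$. In both models, for every $n$,
\[
R_n\le\frac L{c\,\xi}\exp\Big(-\frac{c\,\xi n}L\Big).
\]
The constant $c>0$ is absolute in the noiseless case, and depends only on $D$ and $\gamma$ under tubular noise. If $\sigma\le c_0\xi/4$, a bound of this form holds over $\cG^*$, for an estimator that does not use $b$, $\alpha$ or $\tau$.
\end{theorem}

\begin{proof}
Take $\varepsilon$ from Proposition~\ref{prop:tube}, with $\gamma=1/2$ if $\sigma=0$. Return a graph $G'\in\cG$ such that $\Y$ is contained in $G'_\sigma$ and is $\varepsilon\xi$-dense in it. By that proposition, this is correct whenever $\Y$ is $\varepsilon\xi$-dense in the true tube $G_\sigma$.

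Put $\rho=\varepsilon\xi/4$. We claim that every ball of radius $\rho$ centered in $G_\sigma$ has mass at least $c\xi/L$. In the noiseless case its mass is at least $a\rho$. Under tubular noise, covering each edge by balls gives $\mathrm{vol}(G_\sigma)\le C_DL\sigma^{D-1}$. If $\sigma\ge\rho/4$, the ball contains a ball of radius $\rho/4$ lying in $G_\sigma$, and the claim follows from $\sigma<\xi$. If $\sigma<\rho/4$, it contains the $\sigma$-tube around a regular arc of $G$ of length $\rho/2$. Slicing orthogonally to the chord of this arc shows that its tube has volume at least $c_D\rho\,\sigma^{D-1}$. This proves the claim.

A maximal disjoint family of such balls has at most $L/(c\xi)$ members. Each misses the sample with probability at most $e^{-c\xi n/L}$. If none does, the sample is $3\rho$-dense.

For the last statement, take $\varepsilon=c_0/2$ and search over graphs satisfying A1--A4 for the given $\xi$ and any $b,\alpha,\tau$. Two graphs that fit the sample are within Hausdorff distance $2\sigma+\varepsilon\xi\le c_0\xi$, so Corollary~\ref{cor:free} applies.
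\end{proof}

Theorems~\ref{th:lowertube} and~\ref{th:uppertube} show that, for $\zeta\le1/10$, the smallest $n$ with $R_n\le\zeta$ is of order
\[
\frac L\xi\,\log\frac L{\xi\zeta}.
\]
The tubular upper bound of \citet{lrw} requires in particular $\sigma<\min(\xi/16,\ \alpha\xi/16,\ \tau/40)$, so Theorem~\ref{th:uppertube} covers its whole range with $\gamma=1/2$.

\section{Discussion}\label{sec:discussion}

We have found the exact order of the noiseless minimax risk, and the sample complexity in both models up to constants. The smallest angle, the shortest edge and the local reach fix the scale $m$ at which the global reach is measured. They play no further role in the rates.

Several questions remain. The leading constant in \eqref{eq:main} is determined only up to the factor $1-3ab$, and the constant $C$ in Theorem~\ref{th:upper} comes from a compactness argument and is not explicit. For the class $\cG^*$ with $\xi>\alpha m/5$, and under tubular noise, we know the exponent only up to a constant factor. We have not settled the noise levels $r_*\le\sigma\le\xi/2$, although $2r_*/\xi\to1$ as $\xi/\tau\to0$. The example above $\xi/2$ is planar and uses closed curves, and the threshold may be larger in higher dimensions. Finally, our estimators search over the whole class of graphs. It would be useful to attain the exact exponent with an efficient algorithm.

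\begin{thebibliography}{99}

\bibitem[Aamari and Berenfeld(2024)]{aamari}
E.~Aamari and C.~Berenfeld. A theory of stratification learning. arXiv:2405.20066, 2024.

\bibitem[Aanjaneya et~al.(2012)]{aanjaneya}
M.~Aanjaneya, F.~Chazal, D.~Chen, M.~Glisse, L.~Guibas and D.~Morozov. Metric graph reconstruction from noisy data. \emph{International Journal of Computational Geometry \& Applications}, 22(4):305--325, 2012.

\bibitem[Balakrishnan et~al.(2013)]{balakrishnan}
S.~Balakrishnan, A.~Rinaldo, A.~Singh and L.~Wasserman. Tight lower bounds for homology inference. arXiv:1307.7666, 2013.

\bibitem[Bokor et~al.(2021)]{bokor}
Y.~Bokor, K.~Turner and C.~Williams. Towards stratified space learning: linearly embedded graphs. arXiv:2101.04375, 2021.

\bibitem[Fasy et~al.(2018)]{fasy}
B.~T. Fasy, R.~Komendarczyk, S.~Majhi and C.~Wenk. On the reconstruction of geodesic subspaces of $\R^N$. arXiv:1810.10144, 2018.

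\bibitem[Greengard and Stucchio(2009)]{greengard}
L.~Greengard and C.~Stucchio. Reconstructing curves from points and tangents. Preprint, 2009.

\bibitem[Komendarczyk et~al.(2025)]{komendarczyk}
R.~Komendarczyk, S.~Majhi and A.~Mitra. Vietoris--Rips shadow for Euclidean graph reconstruction. arXiv:2506.01603, 2025.

\bibitem[Lecci et~al.(2014)]{lrw}
F.~Lecci, A.~Rinaldo and L.~Wasserman. Statistical analysis of metric graph reconstruction. \emph{Journal of Machine Learning Research}, 15:3425--3446, 2014. arXiv:1305.1212.

\bibitem[Niyogi et~al.(2008)]{nsw}
P.~Niyogi, S.~Smale and S.~Weinberger. Finding the homology of submanifolds with high confidence from random samples. \emph{Discrete \& Computational Geometry}, 39:419--441, 2008.

\bibitem[Zhao et~al.(2026)]{zhao}
Z.~Zhao, Y.~Chen, C.~Shi and Q.~Ni. Sharp resolution limits for recovering metric graph topology from diffusion scores. arXiv:2612.34206, 2026.

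\end{thebibliography}
\end{document}
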